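\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{\bf Magic Identities for the Conformal Four-Point Integrals;
Arbitrary Cycles and Arbitrary Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The magic identities of Drummond, Henn, Smirnov and Sokatchev say that the
Euclidean integral of an $n$-loop box diagram depends only on $n$.
Libine proved a Minkowski version for one prescribed family of cycles.
We remove the hypothesis on the cycles: the integrals of an $n$-loop box diagram
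over all compact cycles form an explicit space of polylogarithms of
dimension $2n+1$, the same for all such diagrams.
We evaluate Libine's integrals in closed form and determine exactly which
relative positions of his cycles give zero.

We also remove the hypothesis on the diagram. For any convergent conformal
four-point diagram, planar or not, the average of the Minkowski integrals
over the orderings of the cycles is the leading logarithmic coefficient
of the Euclidean integral. Hence every Euclidean identity that is homogeneous in
the number of loops holds in the Minkowski metric.
Finally, these Minkowski integrals are polylogarithms whenever some external
vertex has a single edge, and a six-loop example shows that this can fail
otherwise.
\end{abstract}

\section{Introduction}

The subject of this paper is the family of conformally invariant Feynman
integrals with four external points in dimension four.
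Its best understood members come from the box diagrams, which are built
from the one-loop diagram by repeatedly attaching a ``slingshot''.
They include the ladder diagrams, whose Euclidean integrals were computed in
\cite{UD}. Drummond, Henn, Smirnov and Sokatchev \cite{DHSS} discovered that
Euclidean box integrals with the same number of loops coincide.
Other Euclidean identities have been found since, such as the determinant formula
for fishnet diagrams \cite{BD, DO, BDKKZ} and the generalized magic identities
of \cite{CC, HJLZ}.

In the Minkowski metric the integrand has poles on the real domain, so a cycle of
integration must be chosen. Libine \cite{L1, L2} integrates each variable over
a rescaled copy of $U(2)$, the compactified Minkowski space, and prescribes the
relative position of these copies. Using representations of $U(2,2)$, he proves
that the resulting integral is the same for all $n$-loop box diagrams
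(Theorem 1 in \cite{L2}). This is the closest earlier result.
It restricts both the cycle and the diagram, and non-planar
diagrams are proposed in \cite{L2} for further study.
We lift each of the two restrictions.

For box diagrams we allow every compact cycle that avoids the poles, and we find
all the resulting integrals (Theorem \ref{magic}).
The proof does not use \cite{L1,L2}. We show that, modulo exact forms, a certain
first order operator removes one loop from a box integrand, no matter where the
slingshots were attached. This also identifies Libine's integrals as divided
differences of $\Li_n$ and settles the other positions of his
cycles (Theorem \ref{concentric}).
The symmetry among the four points that we exploit is the one behind \cite{DHSS}.
For Euclidean ladders, second order equations that remove a loop are
well known \cite{DHT}, and so is the monodromy (see \cite{BHMSV, BDKKZ}).

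For arbitrary diagrams we keep Libine's cycles and prove that Euclidean
identities pass to the Minkowski metric (Theorem \ref{transfer}).
This rests on a logarithmic expansion of the Euclidean integral.
Borinsky and Schnetz \cite{BS} proved that such an expansion exists in dimension
four when all edges have weight one, and conjectured it for integer weights in
all even dimensions. We need negative weights, and Proposition \ref{expansion}
establishes the conjectured expansion in general.
The idea that leading logarithms are governed by orderings of the vertices
occurs, for fishnet diagrams, in the work of Olivucci and Vieira \cite{OV}.
Lastly, Theorem \ref{polylog} describes the Minkowski integrals of
general diagrams in terms of polylogarithms and shows the limits of such
a description.
We do not treat arbitrary diagrams and arbitrary cycles simultaneously.

Section \ref{fd-section} contains the definitions and the statements.
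Section \ref{preliminaries} collects the consequences of conformal invariance
that we need. Box diagrams are treated in Section \ref{box-section}, and
general diagrams in Sections \ref{transfer-section} and \ref{polylog-section}.

\section{Conformal Four-Point Integrals and Magic Identities} \label{fd-section}

\subsection{Some Notations}

We mostly keep the conventions of \cite{FL, L2}.
Thus $\HC$ is the algebra of complex $2\times2$ matrices, with linear coordinates
$z^0,\dots,z^3$ in which $N(Z)=\det Z=\sum_k (z^k)^2$, and the quaternions $\BB H$
are its real points. With $\|\cdot\|$ the operator norm, let
$$
U(2)_r = r\cdot U(2), \qquad \BB D^+_r=\{Z;\ \|Z\|<r\}, \qquad
\BB D^-_r=\{Z;\ \|Z^{-1}\|<r^{-1}\}.
$$
Let $dV=dz^0\wedge\dots\wedge dz^3$. For an integration variable $T$ we write
$dT=\frac{i}{2\pi^3}dV$, and we orient $U(2)_r$ so that $d\mu=N(T)^{-2}dT$
is the invariant probability measure.

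The external variables are $(Y_1,Y_2,Y_3,Y_4)=(Z_1,Z_2,W_1,W_2)$, with indices
modulo $4$. We call $Y_i$, $Y_{i+1}$ \emph{adjacent} and $Y_i$, $Y_{i+2}$
\emph{opposite}. Put $N_{ij}=N(Y_i-Y_j)$ and define $x,y$, up to order, by
$$
xy=u=\frac{N_{12}N_{34}}{N_{14}N_{23}}, \qquad
(1-x)(1-y)=v=\frac{N_{13}N_{24}}{N_{14}N_{23}}.
$$
At $(Y_1,\dots,Y_4)=(\infty,1,0,X)$ these are the eigenvalues of $X$, and we
identify conjugation-invariant functions of $X$ with symmetric functions of $x,y$.
A configuration is \emph{regular} if $N_{ij}\ne0$ for $i \ne j$ and $x\ne y$.
Finally,
$$
\Li_n(x)=\sum_{k\ge1}\frac{x^k}{k^n}, \qquad
\ell_n(x,y)=\frac{\Li_n(x)-\Li_n(y)}{x-y}, \qquad \text{so that } \ell_0=\frac1v .
$$

\subsection{Conformal Diagrams and Their Integrals}

An $n$-loop \emph{conformal diagram} $\Gamma$ has external vertices
$Y_1,\dots,Y_4$, internal vertices $T_1,\dots,T_n$, and an integer $\nu(Y,Y')$
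for each unordered pair of distinct vertices. Positive values count solid edges
and negative values count dashed edges. The sum of the $\nu$'s must be $4$ at each
internal vertex and $1$ at each external vertex. Planarity is not assumed.
The integrand is
$$
R_\Gamma=\prod_{\{Y,Y'\}} N(Y-Y')^{-\nu(Y,Y')}.
$$
The condition at the external vertices is only a normalization. It can always be
met, in exactly one way, by adjusting $\nu$ on the pairs $Z_1Z_2$, $Z_1W_1$,
$Z_1W_2$, $Z_2W_1$, and we omit these pairs when describing examples.

A \emph{period} of $\Gamma$ at a regular configuration is the germ, in the
external variables, of $\int_\gamma R_\Gamma\, dT_1\cdots dT_n$.
Here $\gamma$ is any compact $4n$-cycle in $\HC^n$, with complex coefficients,
that avoids the poles of $R_\Gamma$.

We call $\gamma$ \emph{concentric} if $\gamma=U(2)_{r_1}\times\dots\times U(2)_{r_n}$
with distinct radii and, for all $i$ and $k$, either $Y_i\in\BB D^+_{r_k}$
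(written $Y_i\prec T_k$) or $Y_i\in\BB D^-_{r_k}$ (written $T_k\prec Y_i$).
We write $T_j\prec T_k$ if $r_j<r_k$. By Stokes' theorem, the radii can be moved
freely as long as these relations persist along the solid edges.

Let $\sigma$ be one of the $n!$ orderings of the radii.
Omit from $R_\Gamma$ the factors containing $Z_1$, put $(Z_2,W_1,W_2)=(1,0,X)$,
and integrate over a concentric cycle of type $\sigma$ with $\|X\|<r_k<1$.
Call the result $f_{\Gamma,\sigma}(X)$. By Lemma \ref{normal-form} below,
the integral of $R_\Gamma$ with $W_1,W_2\prec T_k\prec Z_1,Z_2$ for all $k$ is
$f_{\Gamma,\sigma}(x,y)/(N_{14}N_{23})$. We set
$$
\bar f_\Gamma=\frac1{n!}\sum_\sigma f_{\Gamma,\sigma}.
$$
Integrating the same function over $\BB H^n$, with $X\in\BB H$ and
the measure $dV/\pi^2$ on each factor, gives a function $e_\Gamma(X)$.
By conformal invariance, $e_\Gamma/(N_{14}N_{23})$ is the usual Euclidean
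integral; in this case $y=\bar x$. We call $\Gamma$ \emph{convergent} if
$e_\Gamma(X)$ is finite for $X\ne0,1$.

\subsection{Box Diagrams}

The one-loop box diagram has integrand $\prod_{i=1}^4N(Y_i-T_1)^{-1}$.
\emph{Attaching a slingshot at $Y_i$} to an $(n-1)$-loop diagram replaces
its integrand $R$ by
\begin{equation} \label{slingshot}
\frac{N(Y_{i-1}-Y_{i+1})}{N(Y_{i-1}-T_n)\, N(Y_i-T_n)\, N(Y_{i+1}-T_n)}
\cdot R\big|_{Y_i=T_n}.
\end{equation}
The $n$-loop \emph{box diagrams} are the results of $n-1$ such steps;
using the same $i$ throughout gives a ladder.
By induction, the only edges between external vertices of a box diagram are dashed
edges between opposite ones. In particular, no edges cancel in (\ref{slingshot}).

\subsection{Magic Identities}

Let ${\cal P}_n$ be the space of germs
\begin{equation} \label{P_n}
\frac{c\,\bigl(\Li_n(x)-\Li_n(y)\bigr)+P(\log x)-Q(\log y)}{(x-y)\,N_{14}N_{23}},
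\end{equation}
where $c\in\BB C$ and $P,Q$ are polynomials of degree at most $n$ with equal
coefficients in degree $n$. It has dimension $2n+1$ and does not depend on the
choice of branches.

\begin{thm} \label{magic}
Let $\Gamma$ be an $n$-loop box diagram. Every period of $\Gamma$ lies in
${\cal P}_n$. At each configuration in a dense Zariski open set, every element of
${\cal P}_n$ is a period of $\Gamma$.
Thus, at a generic configuration, all $n$-loop box diagrams have exactly the same
periods.
\end{thm}

For concentric cycles we can say which period occurs.

\begin{thm} \label{concentric}
Let $\Gamma$ be an $n$-loop box diagram. If $n\ge2$, its integral over a
concentric cycle is zero unless both of the following hold.
\begin{enumerate}
\item[\rm(i)] Two adjacent external vertices are outer ($\succ T_k$ for all $k$),
and the other two are inner ($\prec T_k$ for all $k$).
\item[\rm(ii)] For each $k\ge2$, $r_k$ is the largest of $r_1,\dots,r_k$ if the
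slingshot creating $T_k$ was attached at an outer vertex, and the smallest
if it was attached at an inner vertex.
\end{enumerate}
If $n\ge1$ and {\rm(i)}, {\rm(ii)} hold, the integral equals
$$
\frac{\ell_n(x,y)}{N_{14}N_{23}} \quad \text{if $Y_1,Y_2$ are on the same side},
\qquad
\frac{\ell_n(1/x,1/y)}{N_{12}N_{34}} \quad \text{otherwise}.
$$
\end{thm}

Here $\ell_n$ is given by its power series when the inner points are close to $0$,
and by analytic continuation elsewhere.
When $Z_1,Z_2$ are outer, (ii) is the position prescribed in \cite{L2}.
So Theorem \ref{concentric} contains Theorem 1 of \cite{L2}, and gives
$\bar f_\Gamma=\ell_n/n!$ for box diagrams.

We turn to general diagrams. By a \emph{Laurent series} we mean a power of $xy$
times a power series in $x,y$ that converges for $|x|,|y|<1$.

\begin{thm} \label{transfer}
{\rm(a)} For a convergent $n$-loop conformal diagram $\Gamma$ there are Laurent
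series $a_0,\dots,a_n$ such that, for $0<|x|<1$,
$$
e_\Gamma=\sum_{k=0}^n(-\log x\bar x)^k\,a_k(x,\bar x),
\qquad \text{and} \qquad a_n=\bar f_\Gamma .
$$
{\rm(b)} Let $\Gamma_1,\dots,\Gamma_m$ be convergent, and let $P$ be a polynomial
in $m$ variables whose coefficients are rational functions of $x,y$.
Give the $i$-th variable degree equal to the number of loops of $\Gamma_i$, and let
$P^{\rm top}$ be the part of $P$ of highest degree. Then
$$
P(e_{\Gamma_1},\dots,e_{\Gamma_m})=0 \quad\Longrightarrow\quad
P^{\rm top}(\bar f_{\Gamma_1},\dots,\bar f_{\Gamma_m})=0 .
$$
\end{thm}

\begin{rem}
The implication cannot be reversed. Relabel the two-loop ladder so that $Z_1$
and $Z_2$ occupy opposite positions. Then $e_\Gamma>0$, but $\bar f_\Gamma=0$ by
Theorem \ref{concentric}. Note also that, by {\rm(a)}, the Euclidean box
integral itself does not belong to ${\cal P}_n$.
\end{rem}

Fix a finite set of non-zero meromorphic functions, called \emph{letters}, on a
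connected complex manifold. Constants are \emph{pure} of weight $0$.
A holomorphic function $F$ is pure of weight $\le w$ if
$dF=\sum_\alpha F_\alpha\, d\log\alpha$, where the $\alpha$'s are letters and the
$F_\alpha$'s are pure of weight $\le w-1$. Weights add under multiplication.
A function is \emph{polylogarithmic} if, on some open set, it is a
linear combination, with algebraic functions as coefficients, of pure functions
with algebraic letters. This covers all polynomials in multiple polylogarithms of
algebraic arguments.
Let ${\cal L}_n$ be the span over $\BB C[x^{\pm1},(1-x)^{-1}]$ of the pure functions
of weight $\le n$ near $x=0$ with letters $x$, $1-x$.

\begin{thm} \label{polylog}
Let $\Gamma$ be any $n$-loop conformal diagram and $\sigma$ any ordering.
\begin{enumerate}
\item[\rm(a)] In the expansion $f_{\Gamma,\sigma}=\sum_k y^kf_k(x)$, every $f_k$
lies in ${\cal L}_n$.
\item[\rm(b)] If some external vertex has just one edge, then
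$f_{\Gamma,\sigma}=\dfrac{h(x)-h(y)}{x-y}$ with $h\in{\cal L}_n$.
\item[\rm(c)] There are a six-loop diagram and an ordering for which
$f_{\Gamma,\sigma}$ is not polylogarithmic.
\end{enumerate}
\end{thm}

\section{Preliminaries} \label{preliminaries}

\subsection{The Action of the Conformal Algebra}

We use the standard null cone model. For $Y\in\HC=\BB C^4$ let
$\hat Y=(1,N(Y),Y)\in\BB C^6$, and give $\BB C^6$ the bilinear form
$\langle(a,b,Y),(a',b',Y')\rangle=ab'+a'b-2\,Y\cdot Y'$. Then
$\langle\hat Y,\hat Y'\rangle=N(Y-Y')$.
Assigning \emph{weight} $w$ to a function of $Y$ means extending it to the null
cone as a homogeneous function of degree $-w$. Differentiation along a vector
$e=(e_0,e_1,{\bf e})\perp\hat Y$ then becomes the operator
$$
\partial^Y_e=({\bf e}-e_0Y)\cdot\nabla_Y-we_0 .
$$
In particular $\partial^Y_{\hat Y}=-w$. The function $N(Y-Y')$ has weight $-1$ in
each variable, and $\partial^Y_eN(Y-Y')=\langle e,\hat Y'\rangle$.

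The Lie algebra $\mathfrak g=\mathfrak{so}(6,\BB C)$ is spanned by the maps
$(a\wedge b)c=\langle a,c\rangle b-\langle b,c\rangle a$ and acts by
$g^Y=\partial^Y_{g\hat Y}$. For $g=\hat A\wedge\hat B$ the vector field in $g^Y$ is
$N(Y-B)(Y-A)-N(Y-A)(Y-B)$, and its divergence is $-4e_0$.
These elements span $\mathfrak g$, so
\begin{equation} \label{divergence}
\text{if $F$ has weight $4$ in $Y$, then $g^YF$ is a divergence in $Y$.}
\end{equation}

Let ${\cal O}$ be the ring of polynomials in $Y_1,\dots,Y_4$ with
$N_{12},N_{23},N_{34},N_{14}$ inverted. We do \emph{not} invert $N_{13}$ or $N_{24}$.
Let ${\cal D}$ be the ring of differential operators with coefficients in ${\cal O}$.
An element $A$ of a ${\cal D}$-module is \emph{independent of $Y_i$} if the
four partial derivatives in $Y_i$ annihilate it. It is \emph{invariant of
weights $(w_1,\dots,w_4)$} if
\begin{equation} \label{invariance}
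\sum_{i=1}^4\partial^{Y_i}_{g\hat Y_i}A=0 \qquad \text{for all } g\in\mathfrak g .
\end{equation}
Since $\partial_e$ is linear in $e$, with coefficients on the left,
(\ref{invariance}) remains true when $g$ depends polynomially on the $Y_i$.
Define
$$
\xi_1=(\hat Y_2\wedge\hat Y_4)^{Y_1},\quad \xi_2=(\hat Y_1\wedge\hat Y_3)^{Y_2},\quad
\xi_3=(\hat Y_4\wedge\hat Y_2)^{Y_3},\quad \xi_4=(\hat Y_3\wedge\hat Y_1)^{Y_4}.
$$
On the product of four cones these are $SO(6)$-invariant vector fields.
Hence $\xi_i$ takes invariant elements to invariant elements,
lowering $w_{i-1}$ and $w_{i+1}$ by one.
The Klein four-group acts transitively on the labels $1,\dots,4$, preserves
adjacency, fixes $u$, $v$, $N_{14}N_{23}$, and permutes the $\xi_i$ as it permutes
the labels.

\begin{lem} \label{identities}
Let $A$ be invariant of weights $w=(w_1,\dots,w_4)$.
\begin{enumerate}
\item[\rm(a)] If $w_2=w_4$, then $\xi_1A=\xi_3A$.
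\item[\rm(b)] If $w=(1,2,1,2)$, then $\xi_2(N_{24}A)=N_{13}\,\xi_1A$.
\item[\rm(c)] If $w=(1,0,1,0)$ and $A$ is independent of one of $Y_2$, $Y_4$, then it
is independent of both, and $N_{13}A$ is independent of all four variables.
\end{enumerate}
The same is true after relabeling by the Klein four-group.
\end{lem}

\begin{proof}
(a) Take $g=\hat Y_2\wedge\hat Y_4$ in (\ref{invariance}). It multiplies
$\hat Y_2$ by $-N_{24}$ and $\hat Y_4$ by $N_{24}$.

(b) Put $\Delta=N_{12}N_{34}-N_{14}N_{23}$, $\Pi=N_{13}N_{24}$ and
\begin{multline*}
g=N_{34}\,\hat Y_1\wedge\hat Y_2-N_{24}\,\hat Y_1\wedge\hat Y_3
-N_{23}\,\hat Y_1\wedge\hat Y_4\\
+N_{14}\,\hat Y_2\wedge\hat Y_3+N_{13}\,\hat Y_2\wedge\hat Y_4
+N_{12}\,\hat Y_3\wedge\hat Y_4 .
\end{multline*}
Expanding, we find
\begin{align*}
g\hat Y_1&=2N_{13}(\hat Y_2\wedge\hat Y_4)\hat Y_1-(\Delta-\Pi)\hat Y_1, &
g\hat Y_3&=-(\Delta+\Pi)\hat Y_3,\\
g\hat Y_2&=-2N_{24}(\hat Y_1\wedge\hat Y_3)\hat Y_2+(\Delta-\Pi)\hat Y_2, &
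g\hat Y_4&=(\Delta+\Pi)\hat Y_4 .
\end{align*}
So (\ref{invariance}) reads $N_{13}\xi_1A=N_{24}\xi_2A+\Delta A$.
Now use $\xi_2N_{24}=\Delta$.

(c) By symmetry, let $A$ be independent of $Y_4$. Let $e$ be the derivative of
$\hat Y_2$ with respect to one coordinate of $Y_2$, and put
$$
p=N_{23}\hat Y_1-N_{13}\hat Y_2+N_{12}\hat Y_3,\qquad
g=p\wedge e+\hat Y_2\wedge\bigl(\langle e,\hat Y_1\rangle\hat Y_3
+\langle e,\hat Y_3\rangle\hat Y_1\bigr).
$$
Then $g\hat Y_1=\lambda\hat Y_1$ and $g\hat Y_3=-\lambda\hat Y_3$, where
$\lambda=N_{12}\langle e,\hat Y_3\rangle-N_{23}\langle e,\hat Y_1\rangle$,
while $g\hat Y_2$ equals $2N_{12}N_{23}\,e$ modulo $\hat Y_2$.
Thus $2N_{12}N_{23}\,\partial^{Y_2}_eA=0$, and $A$ is independent of $Y_2$.

Next let $z=Y_1-Y_3$ and $\partial=\nabla_{Y_1}$. Invariance under translations,
rotations and dilations gives $\nabla_{Y_3}A=-\partial A$,
$z^j\partial_kA=z^k\partial_jA$ and $z\cdot\partial A=-2A$.
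Hence $N(z)\partial_kA=z^k\,(z\cdot\partial A)=-2z^kA$, that is,
$\partial_k(N_{13}A)=0$.
\end{proof}

\subsection{Invariant Functions}

Write
$$
F_\phi=\frac{\phi(x,y)}{(x-y)N_{14}N_{23}}, \qquad
\theta=x\partial_x+y\partial_y .
$$

\begin{lem} \label{functions}
The map $(u,v)$ is a submersion with connected fibers on the set of regular
configurations. At such a configuration, every invariant holomorphic germ of
weights $(1,1,1,1)$ has the form $F_\phi$. We have
$\xi_1F_\phi=N_{24}F_{\theta\phi}$. If $F_\phi$ is harmonic in one of the $Y_i$,
then $\partial_x\partial_y\phi=0$.
\end{lem}

\begin{proof}
The Gram determinant of $\hat Y_1,\dots,\hat Y_4$ is $(N_{14}N_{23})^2(x-y)^2\ne0$.
So the map to the Gram matrix, and hence $(u,v)$, is a submersion.
Gram matrices with the same $u,v$ differ by a rescaling of the four vectors.
By Witt's theorem, each fiber of $(u,v)$ is therefore Zariski open in one orbit of
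the connected group $SO(6,\BB C)$. This gives the first two claims.

From $\xi_1N_{12}=N_{24}N_{12}$, $\xi_1N_{14}=-N_{24}N_{14}$ and
$\xi_1N_{13}=N_{12}N_{34}-N_{14}N_{23}$ we get $\xi_1u=2uN_{24}$ and
$\xi_1v=(u+v-1)N_{24}$. Thus $\xi_1=N_{24}\theta$ on functions of $x,y$, and the
formula follows. For the last claim, the Klein four-group lets us assume $i=4$.
Harmonicity of functions of weight one is conformally invariant, so we may move
the points to $(\infty,1,0,X)$. There the Laplacian acts on functions of the
eigenvalues as $4(x-y)^{-1}\partial_x\partial_y(x-y)$.
\end{proof}

\subsection{Integration over $U(2)$}

Number the internal vertices so that $r_1<\dots<r_n$, and put $T_0=W_2=X$,
$T_{n+1}=Z_2=1$, $\nu_{ij}=\nu(T_i,T_j)$.
Since $N(T_j-T_i)=N(T_j)N(1-T_iT_j^{-1})$, the definition of $f_{\Gamma,\sigma}$ reads
\begin{equation} \label{f-formula}
f_{\Gamma,\sigma}=u^{-\nu(W_1,W_2)}\int
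\prod_{0\le i<j\le n+1}N(1-T_iT_j^{-1})^{-\nu_{ij}}\,
\prod_{k=1}^nN(T_k)^{\kappa_k}\,d\mu(T_k),
\end{equation}
where $\kappa_k=2-\sum_{Y\prec T_k}\nu(Y,T_k)$.
We call $\sigma$ \emph{balanced} if all the $\kappa_k$ vanish.

\begin{lem} \label{normal-form}
The function $f_{\Gamma,\sigma}$ is a symmetric Laurent series.
If $\sigma$ is balanced, then $u^{\nu(W_1,W_2)}f_{\Gamma,\sigma}$ is holomorphic
at the origin, with value $1$.
The integral of $R_\Gamma$ over a concentric cycle of type $\sigma$ with
$W_1,W_2\prec T_k\prec Z_1,Z_2$ for all $k$ is
$f_{\Gamma,\sigma}(x,y)/(N_{14}N_{23})$.
\end{lem}

\begin{proof}
The integral in (\ref{f-formula}) is holomorphic for $\|X\|<1$ and invariant under
conjugation. If $\sigma$ is balanced and $X=0$, its integrand tends to $1$ as the
ratios of consecutive radii tend to $0$. This proves the first two claims.

By (\ref{divergence}), $N_{14}N_{23}\int R_\Gamma\,dT_1\cdots dT_n$ is invariant
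of weights $0$. It is holomorphic in $Z_1^{-1}$ at $Z_1=\infty$, and equals
$f_{\Gamma,\sigma}(X)$ at $(\infty,1,0,X)$. Every nearby configuration can be brought
to this form by a conformal transformation close to the identity.
Analytic continuation completes the proof.
\end{proof}

\begin{lem} \label{vanishing}
The integral of a conformal diagram over a concentric cycle vanishes unless each
$T_k$ has at least two solid edges to vertices $\prec T_k$ and at least two solid
edges to vertices $\succ T_k$.
\end{lem}

\begin{proof}
Suppose that $T=T_k$ has at most one solid edge of the first kind. As a function
of $T$, the integrand is $F(T)$ or $F(T)/N(T-W)$, with $F$ holomorphic on the closure
of $\BB D^+_{r_k}$ and $W\in\BB D^+_{r_k}$. In the first case
$\int FN^2\,d\mu=0$ by homogeneity. In the second the integral is
$$
\sum_{m\ge0}\int F(T)\,N(T)\,\chi_m(WT^{-1})\,d\mu(T),
$$
where $\chi_m$ is the character of $S^m\BB C^2$. The function $FN$ is a sum of matrix
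coefficients of the representations $S^j\BB C^2\otimes\det^p$ with $p\ge1$, so each
term vanishes by Schur orthogonality. For edges of the second kind substitute
$T=S^{-1}$. Because the $\nu$'s at $T$ add up to $4$, the form
$\prod_Y N(T-Y)^{-\nu}dT$ becomes $\prod_Y N(1-YS)^{-\nu}dS$, and the same argument
applies.
\end{proof}

\section{Proof of Magic Identities for Box Diagrams} \label{box-section}

\subsection{Box Integrands Modulo Exact Forms}

For a box diagram $\Gamma$, let ${\cal O}_\Gamma$ be the ring obtained from
${\cal O}[T_1,\dots,T_n]$ by inverting $N(Y-Y')$ for all solid edges $YY'$.
Let ${\cal M}_\Gamma$ be its quotient by the span of all partial derivatives
with respect to the coordinates of $T_1,\dots,T_n$.
This is a ${\cal D}$-module. By Stokes' theorem, integration over a cycle
that avoids the poles is a ${\cal D}$-linear map from ${\cal M}_\Gamma$ to
holomorphic germs.

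Let $\Gamma'$ arise from $\Gamma$ by attaching a slingshot at $Y_1$. Call the new
vertex $T$, and write $N_{iT}=N(Y_i-T)$. The substitution $Y_1=T$ maps
${\cal O}_\Gamma$ into ${\cal O}_{\Gamma'}$, since it turns $N_{12}$ and $N_{14}$
into the solid edges $N_{2T}$ and $N_{4T}$.
So, for $A\in{\cal M}_\Gamma$ and any polynomial $K$ in $T$, the $Y_i$ and
$N_{1T}^{-1},N_{2T}^{-1},N_{4T}^{-1}$, we have a well defined class
$$
[K\,A_T]\in{\cal M}_{\Gamma'}, \qquad A_T=A\big|_{Y_1=T}.
$$
If $A$ is invariant, $K$ is a monomial in the $N_{ij}$ and $N_{iT}$, and the total
weight in $T$ is $4$, then this class is invariant by (\ref{divergence}). We put
$$
JA=\Bigl[\frac{A_T}{N_{1T}N_{2T}N_{4T}}\Bigr],
\qquad\text{so that}\qquad [R_{\Gamma'}]=N_{24}\,J[R_\Gamma].
$$

Let $A$ be invariant of weights $(1,1,1,1)$. We say that $A$ has \emph{level $1$} if
$\xi_1A$ is independent of $Y_2,Y_4$ and $\xi_2A$ is independent of $Y_1,Y_3$.
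We say that it has \emph{level $m\ge2$} if there is an element $A'$ of level $m-1$ with
\begin{equation} \label{level}
\xi_1A=N_{24}A', \qquad \xi_2A=N_{13}A'.
\end{equation}
By Lemma \ref{identities}(a), these notions are preserved by the Klein four-group.
Both equations in (\ref{level}) must be kept. Later slingshots turn external
variables into integration variables, and a cycle may then meet $N_{13}=0$ or
$N_{24}=0$, so we are not allowed to divide by these functions.

\begin{lem} \label{level-one}
If $\beta\in{\cal M}_\Gamma$ is invariant of weights $(1,0,1,0)$ and independent of
$Y_2,Y_4$, then $J\beta$ has level $1$. The class of the one-loop integrand has level $1$.
\end{lem}

\begin{proof}
The class $J\beta$ is invariant of weights $(1,1,1,1)$. Differentiating
$N_{1T}^{-1}$ and $N_{2T}^{-1}$ respectively, we get
\begin{align*}
\xi_1J\beta&=\Bigl[\frac{N_{14}\,\beta_T}{N_{1T}^2N_{4T}}\Bigr]
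-\Bigl[\frac{N_{12}\,\beta_T}{N_{1T}^2N_{2T}}\Bigr],\\
\xi_2J\beta&=\Bigl[\frac{N_{23}\,\beta_T}{N_{2T}^2N_{4T}}\Bigr]
-\Bigl[\frac{N_{12}\,(N_{13}\beta)_T}{N_{1T}N_{2T}^2N_{4T}}\Bigr].
\end{align*}
Each of the four terms has weight $4$ in $T$, so is invariant.
The terms in the first line have weights $(1,0,1,0)$ and are independent of $Y_2$ and
of $Y_4$, respectively. The terms in the second line have weights $(0,1,0,1)$.
The first of these is independent of $Y_1$. The second is independent of $Y_3$,
because $N_{13}\beta$ is, by Lemma \ref{identities}(c).
Applying Lemma \ref{identities}(c) to each term shows that $J\beta$ has level $1$.
The same computation with $\beta=N_{13}^{-1}\in{\cal O}[N_{13}^{-1}]$ treats the one-loop
integrand.
\end{proof}

\begin{prop} \label{level-n}
If $\Gamma$ is an $n$-loop box diagram, then $[R_\Gamma]$ has level $n$.
\end{prop}

\begin{proof}
By Lemma \ref{level-one} and the Klein symmetry, it is enough to show that
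$N_{24}JA$ has level $m+1$ whenever $A\in{\cal M}_\Gamma$ has level $m$.
We use induction on $m$.

The operator $\xi_3$ differentiates only in $Y_3$, and its coefficients do not involve
$Y_1$. Hence it commutes with $J$. The class $JA$ is invariant of weights
$(1,2,1,2)$, so Lemma \ref{identities}(a) gives
$$
\xi_1JA=\xi_3JA=J\xi_3A=J\xi_1A .
$$
Denote this class by $B$. Then $\xi_1(N_{24}JA)=N_{24}B$ and, by Lemma
\ref{identities}(b), $\xi_2(N_{24}JA)=N_{13}B$. It remains to see that $B$ has level $m$.
For $m=1$ this is Lemma \ref{level-one} with $\beta=\xi_1A$.
For $m\ge2$ we have $B=N_{24}JA'$ with $A'$ of level $m-1$, and the induction
hypothesis applies.
\end{proof}

\begin{cor} \label{upper-bound}
Every period of an $n$-loop box diagram lies in ${\cal P}_n$.
\end{cor}

\begin{proof}
By Lemma \ref{functions} the period has the form $F_\phi$. Integrating (\ref{level})
$n-1$ times over the cycle, we see that $F_{\theta^{n-1}\phi}$ is the integral of a class
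of level $1$. So $N_{24}F_{\theta^n\phi}$ is independent of $Y_2,Y_4$, and by Lemma
\ref{identities}(c) it equals $c/N_{13}$ for a constant $c$. In other words,
$$
\theta^n\phi=c\,\frac{x-y}{v}=c\Bigl(\frac{x}{1-x}-\frac{y}{1-y}\Bigr).
$$
Some external vertex, namely the one at which the last slingshot was attached
(any vertex if $n=1$), occurs in the integrand only through one factor
$N(Y_i-T_n)^{-1}$. The period is harmonic in that variable, so
$\phi=h_1(x)-h_2(y)$ by Lemma \ref{functions}. Therefore
$\theta^n(h_1-c\Li_n)(x)$ and $\theta^n(h_2-c\Li_n)(y)$ are the same constant,
which gives (\ref{P_n}).
\end{proof}

\subsection{Proof of Theorem \ref{concentric}}

Rotating the labels preserves the class of box diagrams, inverts $x$ and $y$,
and exchanges $N_{14}N_{23}$ with $N_{12}N_{34}$. We use this freely.

Suppose that the integral is not zero. If $n=1$, Lemma \ref{vanishing} shows that
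two external vertices are outer and two are inner. Let $n\ge2$, and let the last
slingshot be attached at $Y_1$. Integrating first over $T_1,\dots,T_{n-1}$ gives
the $(n-1)$-loop integral with external points $T_n,Y_2,Y_3,Y_4$, which cannot vanish
identically. By induction, two of these points lie outside all of the first $n-1$ cycles
and two lie inside all of them. Say $T_n$ lies outside; the other case is symmetric.
Then two of $Y_2,Y_3,Y_4$ are $\prec T_k$ for all $k\le n$.
The only solid edges from $T_n$ that can lead outward go to $Y_1$, $Y_2$, $Y_4$.
By Lemma \ref{vanishing}, $Y_1$ and exactly one of $Y_2,Y_4$ are $\succ T_n$.
This proves (i). It also proves (ii) for $k=n$, and (ii) for $k<n$ holds by induction.

Now assume (i) and (ii), with $Z_1,Z_2$ outer. The ordering is balanced.
Indeed, a vertex created at an outer $Y_i$ inherits edges whose $\nu$'s add up to $1$.
They lead to earlier internal vertices or to $Y_{i+2}$, hence inward, and exactly one
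of the three new edges leads inward. The inner case is symmetric, and
later slingshots do not change these counts. Moreover $\nu(W_1,W_2)=0$.
By Lemma \ref{normal-form}, $f=f_{\Gamma,\sigma}$ is holomorphic at the origin and
$f(0,0)=1$. By Corollary \ref{upper-bound}, $(x-y)f$ is the numerator in
(\ref{P_n}). Holomorphy at the origin forces $P(\log x)-Q(\log y)$ to be constant.
The constant is $0$, as we see by setting $x=y$, and $f(0,0)=1$ gives $c=1$. \qed

\subsection{Proof of Theorem \ref{magic}}

In view of Corollary \ref{upper-bound}, we only have to produce enough periods.
A morphism of complex algebraic varieties is a locally trivial topological fibration
over a dense Zariski open subset of its target (\cite{V}, Corollary 5.1).
We apply this to the family of complements of the poles of $R_\Gamma$.
Over a dense Zariski open set $B$ of regular configurations, cycles can then be
transported along paths, so the periods are closed under analytic continuation in $B$.

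By Lemma \ref{functions}, the double cover of the regular configurations on which
$x,y$ are single-valued maps to $\{(x,y);\ x,y\ne0,1,\ x\ne y\}$
by a surjective submersion with connected fibers. It is therefore connected, and the
map is surjective on fundamental groups. Both facts persist over $B$.
Hence the functions $\phi$ for which $F_\phi$ is a period are closed under
continuation in the variables $(x,y)$.

By Theorem \ref{concentric}, they include $\Li_n(x)-\Li_n(y)$.
The monodromy around $x=1$ yields $\log^{n-1}x$, and the monodromy around $x=0$ then
yields all lower powers of $\log x$. The same holds for $y$.
The second formula in Theorem \ref{concentric} yields $\Li_n(1/x)-\Li_n(1/y)$.
Since $\Li_n(x)+(-1)^n\Li_n(1/x)$ is a polynomial of degree exactly $n$ in $\log x$,
we obtain $\log^nx-\log^ny$ as well. The corresponding germs $F_\phi$ span
${\cal P}_n$. \qed

\section{Magic Identities for Arbitrary Diagrams} \label{transfer-section}

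\subsection{Logarithmic Expansion of Euclidean Integrals}

In this subsection the dimension is any even number $D \ge 4$. We identify $\BB R^D$ with
$\BB C^{D/2}$ and regard $\BB C$ as the first coordinate axis.
Let $G$ have external vertices $0,1,z\in\BB C$, internal vertices $T_1,\dots,T_n$ and
arbitrary integers $\nu(Y,Y')$, and put
$$
e_G(z)=\int_{(\BB R^D)^n}\prod_{\{Y,Y'\}}|Y-Y'|^{-2\nu(Y,Y')}
\prod_{k=1}^n\frac{d^DT_k}{\pi^{D/2}} .
$$
For a set $S$ of internal vertices, let $m(S)$ be $\frac D2|S|$ minus the sum of
$\nu$ over the pairs contained in $S\cup\{0,z\}$. Let $M=\min_Sm(S)$.

\begin{prop} \label{expansion}
Suppose that $e_G(z)$ is finite for $z\ne0,1$. Then, for $0<|z|<1$,
$$
e_G(z)=\sum_{k=0}^n(-\log z\bar z)^k\,a_k(z,\bar z),
$$
where each $(z\bar z)^{-M}a_k$ is a power series converging on the unit bidisc.
\end{prop}

Exchanging the roles of $0$ and $1$, or of $1$ and $z$, gives the expansions at $1$ and
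$\infty$. These are the expansions predicted by Conjecture 6 in \cite{BS}.

\begin{proof}
Write $z=e^{-\tau+i\vartheta}$ and $T_k=|T_k|\,\omega_k$. Fix $\delta>0$ and assume
$\tau>(n+1)\delta$.
Divide the domain according to the order of the $n+2$ numbers $|T_k|$, $|z|$, $1$.
On each piece, let the \emph{gaps} $g_0,\dots,g_n\ge0$ be the differences of consecutive
logarithms of these numbers, and put $q_j=e^{-g_j}$.
The \emph{middle} gaps, those between $|z|$ and $1$, add up to $\tau$; there is
no other constraint. In these coordinates the integrand is a constant times
\begin{equation} \label{Phi}
\prod_jq_j^{d_j}\cdot\Phi, \qquad
\Phi=\prod\,(1-2Q\,\omega\cdot\omega'+Q^2)^{-\nu}.
\end{equation}
The second product runs over pairs of vertices other than $0$. Here $\omega,\omega'$ are
their directions and $Q$ is the product of the $q_j$ between them.
The $d_j$ are integers. For a middle gap, $d_j=2m(S)$, where $S$ is the
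set of internal vertices below the gap.

Subdivide further according to which gaps are \emph{long} ($g_j\ge\delta$) and which
are \emph{short}. At least one middle gap is long.
Write $\Phi=\Phi_0\Phi_1$, where $\Phi_1$ consists of the factors involving a long gap.
As a function of the long $q_j$, $\Phi_1$ is holomorphic for $|q_j|\le e^{-\delta/2}$,
and $|\Phi_1|$ lies between two positive constants there, uniformly in the other variables.
The integrand is positive and $e_G$ is finite for some $\tau\ge(n+2)\delta$.
It follows that $\Phi_0$ is integrable over the short gaps and the directions, and that
$d_j>0$ for every long gap that is not a middle gap.

Expand $\Phi_1=\sum_\alpha c_\alpha q^\alpha$ in the long $q_j$, so that
$|c_\alpha|\le Ce^{\delta|\alpha|/2}$, and integrate term by term.
For long gaps put $b_j=d_j+\alpha_j$ and $g_j=\delta+h_j$. This produces the factor
$e^{-\delta\sum b_j}$, and $\sum_\alpha|c_\alpha|e^{-\delta\sum b_j}$ converges uniformly.
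A long gap that is not a middle gap contributes $1/b_j\le1$.
The long middle gaps contribute
\begin{equation} \label{simplex}
\int_{h_j\ge0,\ \sum h_j=\tau-\beta}e^{-\sum b_jh_j}\,dh
=\sum_{k\in\{b_j\}}\Res_{\zeta=k}\frac{-e^{-\zeta(\tau-\beta)}}{\prod_j(b_j-\zeta)},
\end{equation}
where $0<\beta\le(n+1)\delta$ depends only on the short gaps.
The residue at $k$ is $e^{-k\tau}$ times a polynomial in $\tau$, whose degree is less than
the number of $j$ with $b_j=k$. The $b_j$ are integers, so Cauchy's estimate on
$|\zeta-k|=\frac12$ bounds its coefficients by $C'e^{(n+1)\delta|k|}$, uniformly in $\alpha$.

It remains to follow the dependence on $\vartheta$. Choose any long middle gap $j$, and
substitute $\omega\mapsto e^{i\vartheta}\omega$ for the internal vertices below it.
Then $\Phi_0$ no longer depends on $\vartheta$, and the factors of $\Phi_1$ depend on
$q_j$ and $\vartheta$ only through $q_je^{i\vartheta}$ and $q_je^{-i\vartheta}$.
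So $\int\Phi_0c_\alpha\,d\omega$ is a homogeneous polynomial of degree $\alpha_j$ in
$e^{i\vartheta},e^{-i\vartheta}$. Its product with $e^{-b_j\tau}$ is
$(z\bar z)^{d_j/2}$ times a polynomial in $z,\bar z$, and $d_j/2\ge M$.
We use this, for the residue at $k$, with an index $j$ such that $b_j=k$.

Summing over $\alpha$ and over the pieces, we express $e_G$ as a series in
$\tau^iz^a\bar z^b$ with $i\le n$ and $a,b\ge M$. Its coefficients are
$O(e^{(n+1)\delta(a+b)})$. Such an expansion is unique and $\delta$ is arbitrary,
so the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}

Apply Proposition \ref{expansion} with $D=4$ to $\Gamma$ with the vertex $Z_1$ removed,
and $z=x$. We must identify $a_n$.
We have $dV/\pi^2=2N(T)^2\,d\log|T|\,d\omega$, where $d\omega$ is the invariant
probability measure on $SU(2)$. So the constant in front of (\ref{Phi}) is $2^n$.
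The power $\tau^n$ arises in (\ref{simplex}) only if all $n+1$ gaps are long middle
gaps and all the $b_j$ equal the same $k$. In that case the contribution of the gaps is
$e^{-k\tau}(\tau-(n+1)\delta)^n/n!$. The pieces with only middle gaps correspond to
the orderings $\sigma$, and $2\tau=-\log x\bar x$. Therefore
\begin{equation} \label{top}
a_n=\frac1{n!}\sum_\sigma\sum_k|x|^k\cdot
\Bigl(\text{coefficient of }(q_0\cdots q_n)^k\text{ in }
\int\prod_jq_j^{d_j}\cdot\Phi\,d\omega\Bigr).
\end{equation}

On the other hand, a point of $U(2)_r$ can be written as $re^{i\psi}\omega$ with
$\omega\in SU(2)$, and $d\mu$ is the image of $\frac{d\psi}{2\pi}d\omega$.
Since $N(1-Q\omega\omega'^{-1})=1-2Q\,\omega\cdot\omega'+Q^2$, the integrand of
$f_{\Gamma,\sigma}(X)$, for $X\in\BB H$, is again (\ref{Phi}).
Now the $q_j$ are complex, with $|q_j|<1$ and $q_0\cdots q_n=|x|$.
Averaging over the $n$ phases retains exactly the monomials $(q_0\cdots q_n)^k$.
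So the inner sum in (\ref{top}) is $f_{\Gamma,\sigma}(x,\bar x)$.
A Laurent series is determined by its values at $y=\bar x$, and (a) follows.

For (b), clear denominators and substitute the expansions from (a). This gives a polynomial
in $-\log x\bar x$ whose coefficients are Laurent series. It vanishes, so by uniqueness of the
expansion its coefficients vanish. The coefficient in degree $\deg P$ is
$P^{\rm top}(\bar f_{\Gamma_1},\dots,\bar f_{\Gamma_m})$. \qed

\medskip

For diagrams without numerators, the average can be replaced by a single cycle.

\begin{cor} \label{no-dashed}
Suppose that no dashed edge of $\Gamma$ ends at an internal vertex. Then
$f_{\Gamma,\sigma}\ne0$ if and only if $\sigma$ is balanced, and all balanced orderings give
the same function $f_\Gamma$. If there are $b$ of them, then $\bar f_\Gamma=\frac{b}{n!}f_\Gamma$.
\end{cor}

\begin{proof}
The first claim follows from Lemmas \ref{normal-form} and \ref{vanishing}.
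Each ordering orients the edges between internal vertices acyclically, and two balanced
orderings give the same in-degrees. The edges on which they disagree thus form a directed
graph with equal in- and out-degree at each vertex. If it had an edge, it would contain a
directed cycle. So the orientations agree. The radii compatible with a given orientation
form a convex set, and Stokes' theorem applies.
\end{proof}

As an example, let $\Gamma_{m,k}$, $m\le k$, be the fishnet diagram: a grid of $mk$ internal
vertices formed by $m$ lines from $W_2$ to $Z_2$ crossing $k$ lines from $W_1$ to $Z_1$.
Radii increasing along every line give a balanced ordering.
The Basso--Dixon formula (\cite{BD}; see \cite{DO} and equations (2.5)--(2.9) of \cite{BDKKZ})
states that $e_{\Gamma_{m,k}}$ is a non-zero constant times
$\det\bigl(p!\,(p-1)!\,e_{\Gamma_{1,p}}\bigr)_{1\le i,j\le m}$, where $p=k-m+i+j-1$.
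Combining it with Theorems \ref{concentric}, \ref{transfer} and Corollary \ref{no-dashed},
we obtain its Minkowski counterpart
$$
f_{\Gamma_{m,k}}=\frac{\det\bigl((k-m+i+j-2)!\;\ell_{k-m+i+j-1}\bigr)_{1\le i,j\le m}}
{\prod_{i=0}^{m-1}i!\,(k-m+i)!}.
$$
The denominator is the value of the Hankel determinant at the origin, where
$f_{\Gamma_{m,k}}=1$.

\section{Polylogarithms} \label{polylog-section}

\subsection{Contour Integrals of Pure Functions}

The next lemma is a closed contour version of the standard way of integrating on
configuration spaces of points on a line (compare \cite{Br}).

\begin{lem} \label{residue}
Let ${\cal U}$ be an annulus, $B$ a connected complex manifold, and $z_1,\dots,z_m$ distinct
holomorphic maps $B\to\BB P^1\setminus{\cal U}$, none identically $\infty$.
Let $F$ be pure of weight $\le w$ on ${\cal U}\times B$, with letters $\zeta-z_i$
($\zeta\in{\cal U}$) and some letters $\alpha$ from $B$. Then the integral
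$I_j(F)=\oint F\,\frac{d\zeta}{\zeta-z_j}$ around the annulus is pure of weight $\le w$ on $B$,
with letters $\alpha$ and $z_i-z_k$.
\end{lem}

\begin{proof}
For $w=0$ the integral is constant. In general, write
$dF=\sum_\alpha F_\alpha\,d\log\alpha+\sum_iF_i\,d\log(\zeta-z_i)$.
Differentiating under the integral sign and integrating by parts in $\zeta$ gives
$$
dI_j(F)=\sum_\alpha I_j(F_\alpha)\,d\log\alpha
+\sum_{i\ne j}\bigl(I_j(F_i)-I_i(F_i)\bigr)\,d\log(z_j-z_i).
$$
Now use induction on $w$.
\end{proof}

\subsection{Proof of Theorem \ref{polylog}, Parts (a) and (b)}

We deform the cycle in (\ref{f-formula}). Put $r_0=x$ with $|x|<r_1$, $r_{n+1}=1$,
$U_0=U_{n+1}=1$, and for $0<|\eta_0|,\dots,|\eta_n|\le1$ let
$$
T_k=r_kE_kU_kE_k,\qquad E_k=\diag(1,\eta_k\cdots\eta_n),\qquad U_1,\dots,U_n\in U(2),
$$
with $E_{n+1}=1$. The eigenvalues of $T_0$ are $x$ and $y=x(\eta_0\cdots\eta_n)^2$.
For $i<j$, the matrix $T_iT_j^{-1}$ is conjugate to $(r_i/r_j)EU_iEU_j^{-1}$, where
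$E=\diag(1,\eta_i\cdots\eta_{j-1})$, and this has norm less than $1$.
So no pole is crossed, and the integral over $U_1,\dots,U_n$ equals
$f_{\Gamma,\sigma}(x,x(\eta_0\cdots\eta_n)^2)$.

The integrand is a Laurent monomial in the $\eta_j$ times a function holomorphic on the closed
polydisc. Take the coefficient of $(\eta_0\cdots\eta_n)^{2k}$. With $a_i$ the upper left
entry of $U_i$, we get
$$
x^kf_k(x)=\int p\cdot\prod_{0\le i<j\le n+1}
\Bigl(1-\frac{r_i}{r_j}\,a_i\bar a_j\Bigr)^{-m_{ij}}\prod_{i=1}^n d\mu(U_i),
$$
where $m_{ij}\in\BB Z$ and $p$ is a polynomial in $x^{\pm1}$, the entries of the $U_i$ and
their conjugates. Write
$U_i=\bigl(\begin{smallmatrix}a&b\\-\epsilon\bar b&\epsilon\bar a\end{smallmatrix}\bigr)$
with $|\epsilon|=|a|^2+|b|^2=1$. Averaging over $\epsilon$ and the phase of $b$ turns $p$ into
a polynomial in $x^{\pm1}$, $a_i$, $\bar a_i$, and each $a_i$ is uniformly distributed on the unit disc.
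If $F=\sum F_{jj'}a^j(a')^{j'}$ is holomorphic on the closed bidisc, then
$$
\frac1\pi\int_{|a|<1}F(a,\bar a)\,d^2a=\sum_j\frac{F_{jj}}{j+1}
=\frac{-1}{(2\pi i)^2}\oint\!\!\oint F\Bigl(\frac{\zeta'}r,\frac r\zeta\Bigr)
\log\Bigl(1-\frac\zeta{\zeta'}\Bigr)\frac{d\zeta\,d\zeta'}{\zeta^2},
$$
where $|\zeta|$ is slightly below $r$ and $|\zeta'|$ slightly above.
Apply this to each $a_i$ with $r=r_i$. The denominators become $1-\zeta'_i/\zeta_j$,
where $\zeta'_0=x$ and $\zeta_{n+1}=1$.

Thus $x^kf_k(x)$ is an integral, over $2n$ circles of distinct radii, of a rational function
times a pure function of weight $\le n$. All denominators and letters are differences of the
integration variables, $0$, $1$ and $x$. This form is preserved by each integration.
Indeed, by partial fractions the rational factor is a $\zeta$-derivative plus terms with simple
poles. Lemma \ref{residue} handles the simple poles, and integration by parts in the remaining
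term lowers the weight. After $2n$ integrations we obtain (a).

If an external vertex has just one edge, the integral is harmonic in that variable.
By Lemma \ref{functions}, the antisymmetric Laurent series $(x-y)f_{\Gamma,\sigma}$ has the
form $h(x)-h(y)$. We may take for $h$ its coefficient of $y^0$, which is $xf_0-f_{-1}$.
This proves (b). \qed

\subsection{Proof of Theorem \ref{polylog}, Part (c)}

Let $\Gamma$ be the diagram whose internal vertices have the following neighbors,
each joined by one solid edge:
$$
\begin{array}{llll}
T_1,T_2: & W_1,W_2,T_3,Z_1; \qquad & T_3: & T_1,T_2,T_4,T_5;\\
T_4: & W_2,T_3,T_5,Z_1; & T_5: & T_3,T_4,T_6,Z_2;\\
T_6: & W_1,T_5,Z_1,Z_2. & &
\end{array}
$$
Take $r_1<\dots<r_6$, and let $f=f_{\Gamma,\sigma}$.

\medskip\noindent{\em Step 1: a formula for $f$.}
Put $(F*F')(X)=\int F(XT^{-1})F'(T)\,d\mu(T)$ and $\psi=\ell_0\ell_1$.
By the one-loop case of Theorem \ref{concentric}, with one point sent to infinity,
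$$
\int\frac{dT}{N(T)N(T-W)N(Z-T)}=\frac{\ell_1(WZ^{-1})}{N(Z)} \qquad (W\prec T\prec Z).
$$
Let $K(W_1,W_2,T_5)$ be the integral over $T_1,\dots,T_4$ of the factors that contain these
variables but not $Z_1$. Then $K(W,0,Z)=N(Z)^{-2}F_1(WZ^{-1})$ with $F_1=\ell_1^2*\psi$.
By translation invariance, $K(0,W,Z)=K(-W,0,Z-W)=N(Z)^{-2}F_2(WZ^{-1})$, where
$$
F_2(x,y)=v^{-2}F_1\Bigl(\frac x{x-1},\frac y{y-1}\Bigr).
$$
Integrating over $T_6$ and $T_5$ gives $f=F_2*\psi$.

Let $H_a=1+\frac12+\dots+\frac1a$, $H_0=0$, and $\Lambda=\log\frac{1-y}{1-x}$. Then
$(x-y)\psi=\Lambda/v=\sum_{a,b\ge0}(H_a-H_b)x^ay^b$.
For $a>b$, $(x^ay^b-x^by^a)/(x-y)$ is the character of an irreducible representation of $U(2)$
of dimension $a-b$. By Schur orthogonality, passing from $F$ to $F*\psi$
multiplies the coefficient of $x^ay^b$ in $(x-y)F$ by $(H_a-H_b)/(a-b)$.
Also $(\theta+1)\bigl((x-y)\ell_1^2\bigr)=2\Lambda/v$. Hence
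$$
G(p,q):=pq\,(p^2-q^2)F_1(p^2,q^2)
=\sum_{a\ne b}\frac{2(H_a-H_b)^2}{(a-b)(a+b+1)}\,p^{2a+1}q^{2b+1}.
$$

\medskip\noindent{\em Step 2: $G$ is pure near the origin.}
We have $\sum(H_a-H_b)^2x^ay^b=G_2/v$, where $G_2=\Lambda^2+\Li_2(x)+\Li_2(y)$. So
$$
\sum_{a>b}\frac{(H_a-H_b)^2}{a-b}x^ay^b
=\frac{-1}{2\pi i\,(1-xy)}\oint_{|\zeta|=2}G_2\Bigl(x\zeta,\frac y\zeta\Bigr)
\log\Bigl(1-\frac1\zeta\Bigr)\Bigl(\frac{d\zeta}{\zeta-y}-\frac{d\zeta}{\zeta-1/x}\Bigr).
$$
By Lemma \ref{residue} and antisymmetry, the sum over all $a\ne b$ is $G_3/(1-xy)$, with $G_3$
pure with letters $x$, $y$, $1-x$, $1-y$, $1-xy$.
(The last letter also occurs in the three-loop integrals of \cite{DDEHPS}.) Next,
$$
G(p,q)=\frac{-1}{2\pi i}\oint_{|\zeta|=2}G_3(\zeta p^2,\zeta q^2)
\log\Bigl(1-\frac1\zeta\Bigr)\,d_\zeta\log\frac{1+\zeta pq}{1-\zeta pq}.
$$
By the same lemma, $G$ is pure with letters $p$, $q$, $1\pm p$, $1\pm q$, $p\pm q$, $1\pm pq$.

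\medskip\noindent{\em Step 3: an elliptic differential.}
Put $p^2=x/(x-1)$ and $q^2=y/(y-1)$. Then
$$
(x-y)F_2=-\rho\,G(p,q),\qquad \rho=\frac{(1-p^2)(1-q^2)}{pq}=\pm\frac1{\sqrt{uv}} .
$$
The operator $x^a\mapsto H_ax^a$ sends $h(x)$ to
$\frac{-1}{2\pi i}\oint h(s)\log(1-x/s)\frac{ds}{s-x}$, with $|s|>|x|$.
Substitute $s=\zeta^2/(\zeta^2-1)$; a small circle in $\zeta$ covers the contour twice.
We find that this operator sends $\rho\,G(p,q)$ to
$$
\frac{-\rho}{4\pi i}\oint G(\zeta,q)\,\log\frac{\zeta^2-p^2}{\zeta^2(1-p^2)}
\Bigl(\frac{d\zeta}{\zeta-p}-\frac{d\zeta}{\zeta+p}\Bigr).
$$
The letters of $G(\zeta,q)$ are linear in $\zeta$, so by Lemma \ref{residue} this is $\rho$
times a pure function with algebraic letters. The same holds for the operator
$y^b\mapsto H_by^b$. Let $\phi=(x-y)f$. By Step 1,
$$
(x\partial_x-y\partial_y)\phi=\frac{G'}{\sqrt{uv}}
$$
with $G'$ pure with algebraic letters. Moreover $G'\ne0$, because $F_2\ne0$ and
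$H_a\ne H_b$ for $a\ne b$. On a generic curve $xy=u$, with $u$ constant, this becomes
\begin{equation} \label{elliptic}
d\phi=G'\,\omega,\qquad \omega=\frac{dx}{\sqrt{u\,x(1-x)(x-u)}},
\end{equation}
and $\omega$ is a non-zero holomorphic differential on an elliptic curve.

\medskip\noindent{\em Step 4: conclusion.}
We use the following theorem (\cite{DDMS}, Theorem 1). Let ${\cal K}$ be the function field of a
curve. If differentials of ${\cal K}$ are linearly independent over $\BB C$ modulo $d{\cal K}$,
then their iterated integrals from a fixed base point are linearly independent over ${\cal K}$.

Suppose that $f$ is polylogarithmic. By analytic continuation it is so on an open set where
(\ref{elliptic}) holds. Restrict to a generic curve $xy=u$, and choose ${\cal K}$ to contain all the
algebraic functions involved. Choose $\alpha_1,\dots,\alpha_m\in{\cal K}$, multiplicatively
independent modulo constants, whose logarithmic differentials span those of all letters involved.
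The forms $d\log\alpha_i$ and $\omega$ are independent modulo $d{\cal K}$. Indeed, residues
eliminate the $d\log\alpha_i$, and a non-zero holomorphic differential is not exact.
By assumption, $\phi$ is a ${\cal K}$-linear combination of iterated integrals of the
$d\log\alpha_i$ alone. By (\ref{elliptic}), it is a constant plus a non-zero linear combination of
iterated integrals containing $\omega$. This contradicts the theorem just quoted. \qed

\end{document}
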